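\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SG}{S^{\mathrm{G}}}
\newcommand{\Sopt}{S^{\ast}}
\newcommand{\cls}{\mathcal{F}}
\newcommand{\wcls}{\tilde{\mathcal{F}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Unified Greedy Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the weakly $\gamma$-$\alpha$-augmentable functions of Disser and
Weckbecker, who showed that this class strictly extends three known classes of
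greedily approximable objectives, and that the greedy algorithm has
approximation ratio exactly
$\frac{\alpha}{\gamma}\cdot\frac{\e^{\alpha}}{\e^{\alpha}-1}$ on it. We give a
short, self-contained proof of both statements. The main simplification is in
the lower bound, where two inequalities replace a long case analysis. These
inequalities hold for all sets, and not only for greedy solutions. The same
argument therefore gives the tight bound for $\alpha$-augmentable functions,
which previously had a separate proof, and the tight bound for (non-weakly)
$\gamma$-$\alpha$-augmentable functions, which Disser and Weckbecker left open.
\end{abstract}

\section{Introduction}

Let $U$ be a finite set and let $f\colon2^{U}\to\R_{\geq0}$ be monotone. We
study the problem
\[
  \max\{f(X)\mid X\subseteq U,\ |X|\leq k\},
\]
and denote an optimum solution by $\Sopt_{k}$. All function classes in this
paper consist of monotone, non-negative functions. The \emph{gain} of an
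element $y$ at a set $X$ is $f(y\mid X):=f(X\cup\{y\})-f(X)$.

The \emph{greedy algorithm} starts from $\SG_{0}:=\emptyset$ and sets
$\SG_{i}:=\SG_{i-1}\cup\{x_{i}\}$, where $x_{i}\in U\setminus\SG_{i-1}$ has
maximum gain at $\SG_{i-1}$. Ties are broken by an arbitrary, fixed rule. Let
$\bar{k}\geq1$ be the first positive index such that no element has positive
gain at $\SG_{\bar{k}}$. We call $\SG_{0},\dots,\SG_{\bar{k}}$ the \emph{greedy
sets}. The \emph{approximation ratio} on a class of functions is the supremum
of $f(\Sopt_{k})/f(\SG_{k})$ over all $f$ in the class and all
$k\in\{1,\dots,|U|\}$, where $\frac{0}{0}:=1$. Our proofs also cover the
non-adaptive variant of the algorithm, which returns
$\SG_{\min\{k,\bar{k}\}}$.

For submodular functions the ratio is $\frac{\e}{\e-1}$~\cite{NWF78}. It is
also bounded on each of the following three classes. The first is the version
from~\cite{DW24} of a notion due to Das and Kempe.

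\begin{defn}[\cite{DK18,DW24}]
For $\gamma\in(0,1]$, the class $\wcls_{\gamma}$ of functions with \emph{weak
submodularity ratio} at least $\gamma$ consists of all $f$ with
$\sum_{y\in Y}f(y\mid X)\geq\gamma(f(X\cup Y)-f(X))$ for every greedy set $X$
and every $Y\subseteq U\setminus X$.
\end{defn}

\begin{defn}[\cite{BDGH22}]
For $\alpha\geq1$, the class $\cls_{\alpha}$ of \emph{$\alpha$-augmentable}
functions consists of all $f$ such that, whenever $X,Y\subseteq U$ and
$Y\nsubseteq X$, some $y\in Y\setminus X$ satisfies
$f(y\mid X)\geq(f(X\cup Y)-\alpha f(X))/|Y|$.
\end{defn}

\begin{defn}[\cite{Jen76,KH78}]
An \emph{independence system} is a non-empty family $\I\subseteq2^{U}$ that is
closed under taking subsets. A \emph{basis} of $Z\subseteq U$ is an
inclusion-wise maximal independent subset of $Z$. The system has \emph{rank
quotient} at least $q\in(0,1]$ if $|B|\geq q|B'|$ for any two bases $B,B'$ of
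the same set. The class $\cls_{q}$ consists of the \emph{weighted rank
functions} $f(X)=\max\{w(J)\mid J\in\I,\ J\subseteq X\}$ of such systems, where
$w\colon U\to\R_{\geq0}$ and $w(J):=\sum_{x\in J}w(x)$.
\end{defn}

Disser and Weckbecker brought these classes under one definition.

\begin{defn}[\cite{DW24}]
Let $\gamma\in(0,1]$ and $\alpha\geq\gamma$. The function $f$ is
\emph{$\gamma$-$\alpha$-augmentable} if, whenever $X,Y\subseteq U$ and
$Y\nsubseteq X$, some $y\in Y$ satisfies
\begin{equation}\label{eq:aug}
  f(y\mid X)\geq\frac{\gamma f(X\cup Y)-\alpha f(X)}{|Y|}.
\end{equation}
It is \emph{weakly $\gamma$-$\alpha$-augmentable} if this holds whenever $X$ is
a greedy set. We denote the two classes by
$\cls_{\gamma,\alpha}\subseteq\wcls_{\gamma,\alpha}$.
\end{defn}

\paragraph{Our results.}

The main result of~\cite{DW24} has two parts, and we prove both from the
definitions. The first compares $\wcls_{\gamma,\alpha}$ to the earlier classes
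(cf.~Propositions~\ref{prop:inclusion} and~\ref{prop:separation}).

\begin{thm}\label{thm:classes}
Let $\gamma,q\in(0,1]$, $\alpha\geq1$, $\gamma'\in(0,1)$, and
$\alpha'\geq\gamma'$. Then
\[
  \wcls_{\gamma}\cup\cls_{\alpha}\cup\cls_{q}\subseteq\wcls_{\gamma,\max\{\alpha,1/q\}}
  \qquad\text{and}\qquad
  \wcls_{\gamma',\alpha'}\nsubseteq\wcls_{\gamma}\cup\cls_{\alpha}\cup\cls_{q}.
\]
\end{thm}

The second part is the tight bound (cf.~Propositions~\ref{prop:upper}
and~\ref{prop:lower}). It is shown in~\cite{DW24} for $\wcls_{\gamma,\alpha}$,
while tightness on $\cls_{\gamma,\alpha}$ is posed there as an open problem.

\begin{thm}\label{thm:tight}
Let $\gamma\in(0,1]$ and $\alpha\geq\gamma$. On each of the classes
$\wcls_{\gamma,\alpha}$ and $\cls_{\gamma,\alpha}$, the greedy algorithm has
approximation ratio exactly
\[
  \frac{\alpha}{\gamma}\cdot\frac{\e^{\alpha}}{\e^{\alpha}-1}.
\]
\end{thm}

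By monotonicity, the element $y$ in~\eqref{eq:aug} can always be taken outside
of $X$. Hence $\cls_{1,\alpha}=\cls_{\alpha}$, and the following result
of~\cite{DW24} becomes a special case.

\begin{cor}\label{cor:alpha}
For every $\alpha\geq1$, the greedy algorithm has approximation ratio exactly
$\alpha\cdot\frac{\e^{\alpha}}{\e^{\alpha}-1}$ on $\cls_{\alpha}$.
\end{cor}

Most of the original proof is spent on the lower bound. Weak augmentability of
the worst-case function is checked in six cases, with the help of a derivative
estimate for a quadratic polynomial, and Corollary~\ref{cor:alpha} takes a
second calculation with three more cases. We avoid this by proving the stronger
inequality
\begin{equation}\label{eq:sum}
  \sum_{y\in Y\setminus X}f(y\mid X)\geq\gamma f(X\cup Y)-\alpha f(X).
\end{equation}
For $Y\nsubseteq X$, the sum has between $1$ and $|Y|$ non-negative terms, so
its largest term satisfies~\eqref{eq:aug}. The advantage of~\eqref{eq:sum} is
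that it is linear in $f$. We write our worst-case function as a convex
combination of two terms, one for which the right-hand side is never positive,
and one that is a counting function up to a single value.

The function of~\cite{DW24} violates~\eqref{eq:sum}, because it is also
designed to have a small submodularity ratio and thus to give the separation in
Theorem~\ref{thm:classes}. We use a second, very simple example for that
purpose.

\paragraph{Related Work.}

The upper bound follows the classical recursion of Nemhauser, Wolsey, and
Fisher~\cite{NWF78}, as do the proofs in~\cite{DK18,DW24}. The bound of $1/q$
on $\cls_{q}$ is due to Jenkyns~\cite{Jen76} and to Korte and
Hausmann~\cite{KH78}. Our treatment of $\cls_{q}$ combines their comparison of
level sets with a splitting of the optimum similar to the one in~\cite{DW24}.

Worst-case instances with one block of geometrically decreasing gains and one
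block forming the optimum go back to~\cite{NWF78} and to Conforti and
Cornu\'ejols~\cite{CC84}. Bian et al.~\cite{BBKT17} adapted them to the
submodularity ratio by applying a quadratic polynomial to the number of
elements from the optimum block. Bernstein et al.~\cite{BDGH22} proved the
upper bound of Corollary~\ref{cor:alpha}, and its tightness for
$\alpha\in\{1,2\}$ and for $\alpha\to\infty$.

The closest construction to ours is that of Disser and Weckbecker~\cite{DW24}.
They extend the function of Bian et al.\ by a maximum that ensures
monotonicity, and by a distinguished element without which the optimum block is
worthless. We keep the two blocks and the maximum. We drop the distinguished
element, the individual weights, and the polynomial, and we verify the result
through~\eqref{eq:sum}. Their idea of a distinguished element reappears in
Proposition~\ref{prop:separation}. We do not revisit the further results
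of~\cite{DW24} on multi-commodity flows, on the mutual separation of the three
earlier classes, and on the sharper ratio for weighted rank functions.

\section{Submodularity Ratio, \texorpdfstring{$\alpha$}{alpha}-Augmentability, and Rank Quotient}

This section proves Theorem~\ref{thm:classes}; nothing in it is needed for
Theorem~\ref{thm:tight}. Since $f\geq0$, condition~\eqref{eq:aug} only gets
weaker when $\gamma$ decreases or $\alpha$ increases. The inclusion in
Theorem~\ref{thm:classes} thus reduces to the following.

\begin{prop}\label{prop:inclusion}
Let $\gamma,q\in(0,1]$ and $\alpha\geq1$. Then
$\cls_{\alpha}\subseteq\wcls_{1,\alpha}$,
$\wcls_{\gamma}\subseteq\wcls_{\gamma,\gamma}$, and
$\cls_{q}\subseteq\wcls_{1,1/q}$.
\end{prop}

\begin{proof}
The first inclusion holds by definition. The second holds because the
inequality defining $\wcls_{\gamma}$, applied to $Y\setminus X$,
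is~\eqref{eq:sum} with $\alpha=\gamma$.

Let $f\in\cls_{q}$ be given by $\I$ and $w$. We may assume $f\not\equiv0$. Then
some singleton has positive value, and each of the first $\bar{k}$ greedy steps
has positive gain. We always have $f(y\mid X)\leq w(y)$, with equality if
$y\notin X$ and $X\cup\{y\}\in\I$. The greedy rule therefore gives
\begin{equation}\label{eq:rule}
  w(y)\leq w(x_{j})\qquad\text{whenever }y\notin\SG_{j-1}\text{ and }\SG_{j-1}\cup\{y\}\in\I.
\end{equation}

We first show by induction that all greedy sets are independent. Let
$1\leq i\leq\bar{k}$ and $\SG_{i-1}\in\I$. Some independent $J\subseteq\SG_{i}$
has $w(J)>w(\SG_{i-1})$, so $x_{i}\in J$. If $J\neq\SG_{i}$, take the least $j$
with $x_{j}\notin J$. Then $\SG_{j-1}\cup\{x_{i}\}\subseteq J$,
and~\eqref{eq:rule} yields the contradiction
$w(J)\leq w(\SG_{i-1})+w(x_{i})-w(x_{j})\leq w(\SG_{i-1})$.

Now let $X=\SG_{i}$ be a greedy set, let $Y\subseteq U$, and let
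$J\subseteq X\cup Y$ be independent with $w(J)=f(X\cup Y)$. Split $J$ into
$J_{1}:=\{y\in J\setminus X\mid X\cup\{y\}\in\I\}$ and
$J_{2}:=J\setminus J_{1}$. Then
$w(J_{1})\leq\sum_{y\in Y\setminus X}f(y\mid X)$. To obtain~\eqref{eq:sum} with
parameters $1$ and $1/q$, it remains to show $q\,w(J_{2})\leq w(X)=f(X)$.

For $t\geq0$, write $Z^{t}:=\{z\in Z\mid w(z)>t\}$, and let $j\leq i$ be
maximal with $\SG_{j}\subseteq X^{t}$. No $y\in J_{2}^{t}\setminus\SG_{j}$
satisfies $\SG_{j}\cup\{y\}\in\I$. For $j=i$ this is the definition of $J_{2}$,
and for $j<i$ it follows from~\eqref{eq:rule} and $w(x_{j+1})\leq t$. Hence
$\SG_{j}$ is a basis of $\SG_{j}\cup J_{2}^{t}$. The independent set
$J_{2}^{t}$ extends to a basis of the same set, so
$q|J_{2}^{t}|\leq|\SG_{j}|\leq|X^{t}|$. Integrating over $t\geq0$ gives
$q\,w(J_{2})\leq w(X)$.
\end{proof}

For the separation, we use that each of the three earlier classes bounds $f(U)$
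in terms of the values of singletons.

\begin{prop}\label{prop:separation}
With the parameters of Theorem~\ref{thm:classes}, we have
$\wcls_{\gamma',\alpha'}\nsubseteq\wcls_{\gamma}\cup\cls_{\alpha}\cup\cls_{q}$.
\end{prop}

\begin{proof}
Let $|U|=n>1/\gamma$ and fix $u\in U$. Set $g(X):=|X|-1+\gamma'$ if $u\in X$,
and $g(X):=0$ otherwise. Every non-empty greedy set $X$ contains $u$, and so
\[
  \sum_{y\in Y\setminus X}g(y\mid X)=g(X\cup Y)-g(X)\geq\gamma'g(X\cup Y)-\alpha'g(X).
\]
For $X=\emptyset$, either $u\notin Y$ and $g(Y)=0$, or $u\in Y$ and
$g(u\mid\emptyset)=\gamma'\geq\gamma'g(Y)/|Y|$. Thus
$g\in\wcls_{\gamma',\alpha'}$.

The values of the singletons add up to $\gamma'$. Taking $X=\emptyset$ and
$Y=U$, we see that $g\in\wcls_{\gamma}$ would imply $g(U)\leq\gamma'/\gamma$,
and that $g\in\cls_{\alpha}$ would imply $g(U)\leq n\gamma'$. Weighted rank
functions are subadditive, so $g\in\cls_{q}$ would imply $g(U)\leq\gamma'$. All
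three bounds are at most $n\gamma'$, whereas $g(U)=n-1+\gamma'>n\gamma'$
because $n\geq2$ and $\gamma'<1$.
\end{proof}

\section{The Greedy Algorithm and \texorpdfstring{$\gamma$-$\alpha$}{gamma-alpha}-Augmentability}

We turn to Theorem~\ref{thm:tight} and fix $\gamma\in(0,1]$ and
$\alpha\geq\gamma$. It suffices to prove the upper bound for the larger class
$\wcls_{\gamma,\alpha}$ and the lower bound for the smaller class
$\cls_{\gamma,\alpha}$.

\begin{prop}\label{prop:upper}
On $\wcls_{\gamma,\alpha}$, the greedy algorithm has approximation ratio at
most $\frac{\alpha}{\gamma}\cdot\frac{\e^{\alpha}}{\e^{\alpha}-1}$.
\end{prop}

\begin{proof}
Let $f\in\wcls_{\gamma,\alpha}$, $\ell:=\min\{k,\bar{k}\}$, and
$d_{i}:=\gamma f(\Sopt_{k})-\alpha f(\SG_{i})$. We show
$d_{\ell}\leq\e^{-\alpha}\gamma f(\Sopt_{k})$, which gives
\[
  f(\SG_{k})\geq f(\SG_{\ell})\geq\frac{\gamma}{\alpha}(1-\e^{-\alpha})f(\Sopt_{k}).
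\]
We may assume $d_{\ell}>0$. For every $i\leq\ell$, we then have $d_{i}>0$, and
hence $\Sopt_{k}\nsubseteq\SG_{i}$. By~\eqref{eq:aug} with $Y=\Sopt_{k}$, some
element has gain at least $d_{i}/k>0$ at $\SG_{i}$. For $i=\ell$, this shows
$\ell\neq\bar{k}$, so $\ell=k$. For $i<k$, it shows
$d_{i+1}\leq(1-\frac{\alpha}{k})d_{i}\leq\e^{-\alpha/k}d_{i}$. Therefore
$d_{k}\leq\e^{-\alpha}d_{0}\leq\e^{-\alpha}\gamma f(\Sopt_{k})$.
\end{proof}

\subsection{A Simple Critical Function}

Choose an integer $k>\max\{\alpha,1\}$ and a number
$\rho\in(0,1-\frac{\alpha}{k})$. Let $c:=\gamma k/\alpha$, so that
$\gamma<c\leq k$. For integers $a,b\geq0$, define
\[
  h(b):=\begin{cases}\gamma, & \text{if }b=1,\\ b, & \text{otherwise,}\end{cases}
  \qquad H(b):=\max\{h(b),c\},
\]
and
\[
  F(a,b):=\rho^{a}h(b)+(1-\rho^{a})H(b).
\]
Our ground set is the union of two disjoint sets $A$ and $B$ with $k$ elements
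each, and our objective is
\[
  f(X):=F(|X\cap A|,|X\cap B|).
\]
In words, we count the elements of $B$, except that a lone one is worth only
$\gamma$. Each element of $A$ is a lottery ticket that wins independently with
probability $1-\rho$, and any win raises the value to at least $c$. Then $f$ is
the expected value. The level $c$ is chosen such that~\eqref{eq:sum} demands
nothing of a set of value at least $c$.

The gains of elements of $A$ and of $B$ are, respectively,
\begin{align}
  \Delta_{A}(a,b)&:=F(a+1,b)-F(a,b)=\rho^{a}(1-\rho)\max\{c-h(b),0\},\label{eq:gainA}\\
  \Delta_{B}(a,b)&:=F(a,b+1)-F(a,b)\geq\rho^{a}\bigl(h(b+1)-h(b)\bigr),\label{eq:gainB}
\end{align}
where we used that $H$ is non-decreasing. Both are non-negative, so $f$ is
monotone. We also note that
\begin{equation}\label{eq:h}
  \gamma\bigl(h(b+j)-h(b)\bigr)\leq j\bigl(h(b+1)-h(b)\bigr)
  \qquad\text{for all integers }b,j\geq0.
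\end{equation}
Indeed, for $b=0$ this says $h(j)\leq j$, and from $b=1$ on, the increments
$2-\gamma,1,1,\dots$ of $h$ are positive and non-increasing.

\begin{lem}\label{lem:aug}
The function $f$ satisfies~\eqref{eq:sum} for all $X,Y\subseteq A\cup B$. In
particular, $f\in\cls_{\gamma,\alpha}$.
\end{lem}

\begin{proof}
Let $X$ contain $a$ elements of $A$ and $b$ elements of $B$, and let
$Y\setminus X$ contain $i$ elements of $A$ and $j$ elements of $B$.
By~\eqref{eq:gainA}, $\Delta_{A}$ is non-negative and non-increasing in both
arguments. Since $\gamma\leq1$, this gives
\begin{equation}\label{eq:stepA}
  \gamma F(a+i,b+j)-\gamma F(a,b+j)\leq i\,\Delta_{A}(a,b).
\end{equation}
Next, $b+j\leq k$ implies $\gamma H(b+j)\leq\gamma k=\alpha c\leq\alpha H(b)$.
We may therefore drop the terms involving $H$ and then use $\alpha\geq\gamma$,
\eqref{eq:h}, and~\eqref{eq:gainB} to obtain
\begin{equation}\label{eq:stepB}
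  \gamma F(a,b+j)-\alpha F(a,b)
  \leq\rho^{a}\bigl(\gamma h(b+j)-\alpha h(b)\bigr)
  \leq j\,\Delta_{B}(a,b).
\end{equation}
The sum of~\eqref{eq:stepA} and~\eqref{eq:stepB} is~\eqref{eq:sum}.
\end{proof}

Running the greedy algorithm on $f$ completes the proof of
Theorem~\ref{thm:tight}.

\begin{prop}\label{prop:lower}
On $\cls_{\gamma,\alpha}$, the greedy algorithm has approximation ratio at
least $\frac{\alpha}{\gamma}\cdot\frac{\e^{\alpha}}{\e^{\alpha}-1}$.
\end{prop}

\begin{proof}
Since $H(0)=H(1)=c$ and $1-\rho>\alpha/k$, every $a\geq0$ satisfies
\[
  0<\Delta_{B}(a,0)=\rho^{a}\gamma<\rho^{a}(1-\rho)c=\Delta_{A}(a,0).
\]
Hence, regardless of tie-breaking, the first $k$ steps pick the elements of
$A$, each with positive gain. It follows that
\[
  \frac{f(\Sopt_{k})}{f(\SG_{k})}\geq\frac{f(B)}{f(A)}
  =\frac{k}{(1-\rho^{k})c}=\frac{\alpha}{\gamma}\cdot\frac{1}{1-\rho^{k}}.
\]
For $k>\alpha+1$ we may take $\rho=1-\frac{\alpha}{k-1}$, and then
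$\rho^{k}\to\e^{-\alpha}$ as $k\to\infty$. The claim follows with
Lemma~\ref{lem:aug}.
\end{proof}

\begin{rem}
The two proofs also match for each fixed cardinality $k>\max\{\alpha,1\}$.
Keeping the factor $1-\frac{\alpha}{k}$ in Proposition~\ref{prop:upper}, and
letting $\rho$ tend to $1-\frac{\alpha}{k}$ in Proposition~\ref{prop:lower},
shows that the supremum of $f(\Sopt_{k})/f(\SG_{k})$ over either class is
$\frac{\alpha}{\gamma}\bigl(1-(1-\frac{\alpha}{k})^{k}\bigr)^{-1}$.
\end{rem}

\section{Outlook}

Weak $\gamma$-$\alpha$-augmentability relaxes~\eqref{eq:sum} in two ways: it
concerns only greedy sets, and it asks for only one good element.
Lemma~\ref{lem:aug} shows that neither relaxation affects the worst case of the
greedy algorithm. The ratio is already tight on the convex cone of monotone
functions that satisfy~\eqref{eq:sum} for all $X$ and $Y$, whose definition
makes no reference to the algorithm. The other question raised in~\cite{DW24},
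to find a natural class of greedily approximable objectives that goes beyond
$\wcls_{\gamma,\alpha}$, is not addressed by our argument.

\end{document}
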